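\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\RRR{{\mathrm R}}
\def\WWW{{\mathrm W}}
\def\AAA{{\mathrm A}}
\def\CCC{{\mathrm C}}
\def\DDD{{\mathrm D}}
\def\SSS{{\mathrm S}}
\def\Ric{{\mathrm{Ric}}}
\def\Rm{{\mathrm{Rm}}}
\def\tr{\operatorname{tr}}
\def\dt{\frac{\partial\,}{\partial t}}

\title[A Short Proof of the Evolution Equation of the Weyl Tensor]{A Short Proof of the Evolution Equation of the Weyl Tensor under the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Catino--Mantegazza evolution equation of the Weyl tensor from the fact that the Weyl projection commutes with changes of orthonormal frame, and we apply it to the local structure of locally conformally flat Ricci flows and solitons.
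\end{abstract}

\maketitle
\tableofcontents

\section{The Weyl Part of Hamilton's Equation}

Let $(M^n,g)$ be a Riemannian manifold with $n\geq 3$. We write $\Rm$ for its Riemann tensor, $\Ric$ for its Ricci tensor and $\RRR$ for its scalar curvature, with signs such that $\RRR_{ik}=\RRR_{ipkp}$ and $\RRR_{1212}>0$ on the sphere. By a {\em curvature tensor} we mean any $4$--tensor with the algebraic symmetries of $\Rm$, including the first Bianchi identity.

\medskip

{\em Unless stated otherwise, components refer to an orthonormal basis, and repeated indices are summed.}

\medskip

The Kulkarni--Nomizu product of two symmetric $2$--tensors is
$$
(h\owedge u)_{ijkl}=h_{ik}u_{jl}-h_{il}u_{jk}+h_{jl}u_{ik}-h_{jk}u_{il}\,.
$$
The Ricci contraction, the Schouten tensor and the Weyl part of a curvature tensor $T$ are
\begin{equation}\label{pi}
\Ric(T)_{ik}=T_{ipkp}\,,\qquad
\SSS(T)=\frac{1}{n-2}\Bigl(\Ric(T)-\frac{\tr\Ric(T)}{2(n-1)}\,g\Bigr)\,,\qquad
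\pi T=T-\SSS(T)\owedge g\,.
\end{equation}
Since $\Ric(h\owedge g)=(n-2)h+(\tr h)g$, we have $\pi(h\owedge g)=0$ and $\Ric(\pi T)=0$. The Weyl tensor is $\WWW=\pi\Rm$, and we abbreviate $\SSS=\SSS(\Rm)$.

A $2$--tensor $b$ acts on covariant tensors as a derivation, one index at a time. For instance,
$$
(b\cdot T)_{ijkl}=b_{ip}T_{pjkl}+b_{jp}T_{ipkl}+b_{kp}T_{ijpl}+b_{lp}T_{ijkp}\,.
$$
This action preserves the symmetries of $T$.

Now let $g(t)$ solve $\dt g=-2\Ric$, and set $D_tT=\dt T+\Ric\cdot T$. Hamilton's equation for the Riemann tensor~\cite[Theorem~7.1]{ham1} is
\begin{equation}\label{ham}
(D_t-\Delta)\Rm=Q(\Rm,\Rm)\,,
\end{equation}
where $Q$ is the {\em symmetric} bilinear map on curvature tensors given by
$$
Q(K,T)_{ijkl}=\CCC_{ijkl}-\CCC_{ijlk}+\CCC_{ikjl}-\CCC_{iljk}\,,\qquad
\CCC_{ijkl}=K_{ipjq}T_{kplq}+T_{ipjq}K_{kplq}\,.
$$

Our aim is to obtain the equation for $\WWW$ found by Catino and Mantegazza~\cite[Proposition~1.1]{catman}, with~\eqref{ham} as the only input. We shall write~\eqref{ham}, up to one Ricci term, by means of operators that commute with $\pi$, and then apply $\pi$.

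\bigskip

In all orthonormal bases, the components of $\pi T$ are the same linear combinations, with constant coefficients, of the components of $T$. Therefore $\pi$ {\em commutes with differentiation of components along any curve of orthonormal bases}. We use three such curves.
\begin{itemize}
\item Parallel transport gives the covariant derivative, so $\pi$ commutes with $\Delta$.
\item Evolving the basis by $\dt e_i=\Ric(e_i)$ keeps it orthonormal for $g(t)$ and gives $D_t$.
\item Rotating the basis by $e^{s\omega}$, with $\omega$ a $2$--form, gives the operator $T\mapsto\omega\cdot T$.
\end{itemize}

Any curvature tensor $K$ is a symmetric bilinear form on $2$--forms, so at each point we can diagonalize it, $K_{ijkl}=\sum_\alpha\kappa_\alpha\,\omega^\alpha_{ij}\omega^\alpha_{kl}$. The operator
$$
L_KT=\sum_\alpha\kappa_\alpha\,\omega^\alpha\cdot(\omega^\alpha\cdot T)
$$
is built from rotations, hence it commutes with $\pi$. It is related to $Q$ by
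\begin{equation}\label{key}
2Q(K,T)=L_KT+\Ric(K)\cdot T\,.
\end{equation}
Indeed, the terms of $L_KT$ in which both factors $\omega^\alpha$ act on the same index add up to $-\Ric(K)\cdot T$, because $K_{ippq}=-\Ric(K)_{iq}$. The other terms give twice the following sum over the six pairs of indices,
$$
\bigl(K_{ipjq}T_{pqkl}+K_{kplq}T_{ijpq}\bigr)
+\bigl(K_{ipkq}T_{pjql}+K_{jplq}T_{ipkq}\bigr)
+\bigl(K_{iplq}T_{pjkq}+K_{jpkq}T_{ipql}\bigr)\,.
$$
The second bracket is $\CCC_{ikjl}$ and the third is $-\CCC_{iljk}$. The first is $\CCC_{ijkl}-\CCC_{ijlk}$, by the Bianchi identities $T_{pqkl}=T_{kplq}-T_{lpkq}$ and $T_{ijpq}=T_{ipjq}-T_{iqjp}$. This proves~\eqref{key}.

\bigskip

We can now apply $\pi$ to~\eqref{ham}. Write $\Rm=\WWW+\AAA$ with $\AAA=\SSS\owedge g$. As $Q$ is symmetric,
$$
(D_t-\Delta)\WWW=\pi Q(\Rm,\Rm)=\pi Q(\WWW,\Rm)+\pi Q(\Rm,\AAA)\,.
$$
By~\eqref{key}, together with $\Ric(\WWW)=0$ and $\pi\AAA=0$,
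\begin{align*}
2\pi Q(\WWW,\Rm)&=\pi L_\WWW\Rm=L_\WWW\WWW=2Q(\WWW,\WWW)\,,\\
2\pi Q(\Rm,\AAA)&=L_{\Rm}\pi\AAA+\pi(\Ric\cdot\AAA)
=\pi\bigl((\Ric\cdot\SSS)\owedge g+2\,\SSS\owedge\Ric\bigr)
=\frac{2}{n-2}\,\pi(\Ric\owedge\Ric)\,.
\end{align*}
In the last line we used the product rule with $\Ric\cdot g=2\Ric$, and then the fact that $\pi$ annihilates every product with $g$. This proves the first formula of the following proposition.

\begin{prop}[Catino--Mantegazza]\label{main}
Along any Ricci flow of dimension $n\geq 3$,
\begin{equation}\label{weyl}
(D_t-\Delta)\WWW=Q(\WWW,\WWW)+\frac{1}{n-2}\,\pi(\Ric\owedge\Ric)\,.
\end{equation}
Equivalently, in any fixed coordinate system, with $\DDD_{ijkl}=g^{pq}g^{rs}\WWW_{pijr}\WWW_{slkq}$,
\begin{align*}
\Bigl(\dt-\Delta\Bigr)\WWW_{ijkl}=&\;2(\DDD_{ijkl}-\DDD_{ijlk}+\DDD_{ikjl}-\DDD_{iljk})\\
&-g^{pq}(\RRR_{ip}\WWW_{qjkl}+\RRR_{jp}\WWW_{iqkl}+\RRR_{kp}\WWW_{ijql}+\RRR_{lp}\WWW_{ijkq})\\
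&+\frac{2}{(n-2)^2}\,g^{pq}(\RRR_{ip}\RRR_{qk}g_{jl}-\RRR_{ip}\RRR_{ql}g_{jk}+\RRR_{jp}\RRR_{ql}g_{ik}-\RRR_{jp}\RRR_{qk}g_{il})\\
&-\frac{2\RRR}{(n-2)^2}(\RRR_{ik}g_{jl}-\RRR_{il}g_{jk}+\RRR_{jl}g_{ik}-\RRR_{jk}g_{il})\\
&+\frac{2}{n-2}(\RRR_{ik}\RRR_{jl}-\RRR_{jk}\RRR_{il})
+\frac{2(\RRR^2-|\Ric|^2)}{(n-1)(n-2)^2}(g_{ik}g_{jl}-g_{il}g_{jk})\,.
\end{align*}
\end{prop}

The second formula is the first one written out. In an orthonormal basis $\DDD_{ijkl}=\WWW_{ipjq}\WWW_{kplq}$, so its first two lines are $Q(\WWW,\WWW)$ and $-\Ric\cdot\WWW$. The Ricci contraction of $\Ric\owedge\Ric$ is $2(\RRR\,\Ric-\Ric^2)$, so definition~\eqref{pi} gives
$$
\pi(\Ric\owedge\Ric)=\Ric\owedge\Ric+\frac{2}{n-2}(\Ric^2-\RRR\,\Ric)\owedge g+\frac{\RRR^2-|\Ric|^2}{(n-1)(n-2)}\,g\owedge g\,.
$$
Divided by $n-2$, this is the sum of the last three lines.

\medskip

The original proof~\cite{catman}, whose computations are reused in~\cite[Section~4.3]{rb}, differentiates each piece of the curvature decomposition and expands all the products. The shortest earlier routes known to us go through algebraic results proved for other purposes. One is in Section~2 of B\"ohm and Wilking~\cite{bw}, whose Lemma~2.2 already contains the last term of~\eqref{weyl}. They evaluate $Q$ on tensors of Ricci type in an eigenbasis. For the terms involving $\WWW$ they use the Ricci contraction of $Q$, Huisken's symmetric trilinear form, the irreducibility of the space of Weyl tensors and a direct check in dimension four. The other route combines the Ricci contraction of $Q$ with Brendle's explicit formula for $Q(K,h\owedge g)$ in~\cite[Lemma~2.1]{brendle}. The proof above needs none of these facts: no trace of $Q$ is computed, and $Q$ is never expanded on a Kulkarni--Nomizu product.

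Its ingredients are classical. The evolving basis is Uhlenbeck's, see~\cite{ham2}. The operator $\Delta+L_{\Rm}$ is the Lichnerowicz Laplacian~\cite{lich}, whose expression through rotations and whose compatibility with equivariant maps are well known~\cite{besse,pet,sw}. For its relation with Hamilton's quadratic term, that is, for versions of~\eqref{key}, see~\cite{fox,labbi,pet}. The saving comes from using the symmetry of $Q$ to move $\WWW$ into the first argument, where the Ricci term of~\eqref{key} vanishes.

\medskip

Formula~\eqref{weyl} also shortens the proof of the main consequence drawn in~\cite[Corollary~1.2]{catman}.

\begin{cor}\label{eigen}
If $n\geq 4$ and $\WWW\equiv 0$ along a Ricci flow, then at each point and time at least $n-1$ eigenvalues of the Ricci tensor coincide.
\end{cor}

\begin{proof}
By~\eqref{weyl} we have $\pi(\Ric\owedge\Ric)=0$, that is, $\Ric\owedge\Ric=h\owedge g$ for some $h$. In an eigenbasis of $\Ric$ with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$, this gives $2\lambda_i\lambda_j=h_{ii}+h_{jj}$ for $i\neq j$ (no summation). As the indices $1,2,n-1,n$ are distinct, expanding the product yields
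$$
(\lambda_{n-1}-\lambda_1)(\lambda_n-\lambda_2)=0\,.
$$
Hence $\lambda_1=\dots=\lambda_{n-1}$ or $\lambda_2=\dots=\lambda_n$.
\end{proof}

\begin{rem}
This last step is the algebra behind the theorem of Cartan~\cite{cartan} and Schouten~\cite{schouten} on conformally flat hypersurfaces, with $\Ric$ in place of the second fundamental form.
\end{rem}

\section{Locally Conformally Flat Ricci Flows and Solitons}

From now on $n\geq 4$, so that a metric is locally conformally flat (LCF) exactly when $\WWW=0$. The same commutation principle, applied to the Schouten tensor, determines the local form of an LCF Ricci flow. No completeness or curvature sign is assumed.

\begin{prop}\label{warp}
Let $(M^n,g(t))$ be a Ricci flow which is LCF at all times. At each time, every point where $\Ric$ is not a multiple of $g$ has a neighborhood in which
$$
g=dr^2+\phi(r)^2g_0\,,
$$
where $g_0$ is an $(n-1)$--dimensional metric of constant curvature.
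\end{prop}

\begin{proof}
By Corollary~\ref{eigen}, in a space--time neighborhood of such a point we can write
$$
\SSS=\sigma g+c\,\nu\otimes\nu\,,
$$
with smooth functions $\sigma$ and $c\neq0$ and a smooth unit $1$--form $\nu$, which we identify with its dual vector field. The contracted second Bianchi identity
$$
\nabla_l\WWW_{ijkl}=(n-3)(\nabla_j\SSS_{ik}-\nabla_i\SSS_{jk})
$$
shows that $\nabla\SSS$ is totally symmetric. For $X,Y,Z\perp\nu$, exchanging the first two arguments of $\nabla\SSS$ in the triples $(X,Y,Z)$, $(X,\nu,Y)$ and $(X,\nu,\nu)$ gives, in turn,
\begin{equation}\label{codazzi}
d\sigma(X)=0\,,\qquad \nabla_X\nu=HX\,,\qquad dc(X)=c\,a(X)\,,
\end{equation}
where $H=d\sigma(\nu)/c$ and $a=\nabla_\nu\nu$.

We claim that $a=0$. Like $\pi$, the map $T\mapsto\SSS(T)$ has constant coefficients in orthonormal bases, so~\eqref{ham} gives
$$
(D_t-\Delta)\SSS=\SSS\bigl(Q(\Rm,\Rm)\bigr)\,.
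$$
We restrict both sides to $\nu^\perp$. The tensor $\Rm=\SSS\owedge g$ is invariant under the orthogonal maps fixing $\nu$, hence so is the right hand side, and its restriction is a multiple of $g$. On the left, $D_tg=0$ and the terms containing an undifferentiated factor $\nu$ vanish on $\nu^\perp$. What remains there is
$$
\Bigl(\dt\sigma-\Delta\sigma\Bigr)g-2c\,\nabla_p\nu\otimes\nabla_p\nu
=\Bigl(\dt\sigma-\Delta\sigma-2cH^2\Bigr)g-2c\,a\otimes a\,.
$$
Thus $a\otimes a$, which has rank at most one, is a multiple of $g$ on a space of dimension $n-1>1$. Since $a\perp\nu$, the claim follows.

Now $\nabla\nu=H(g-\nu\otimes\nu)$ is symmetric, so locally $\nu=dr$. By~\eqref{codazzi} the functions $\sigma$ and $c$, and then $H=\sigma'/c$, depend only on $r$. Following the integral curves of $\nabla r$ we get $g=dr^2+g_r$ with $\partial_rg_r=2H(r)g_r$, that is, $g_r=\phi(r)^2g_0$ with $\phi'/\phi=H$. By the Gauss equation, each level set of $r$ has constant sectional curvature $2\sigma+H^2$.
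\end{proof}

Let $(M^n,g)$ be a Ricci soliton, that is, $\Ric+\frac12\mathcal{L}_Vg=\lambda g$ for a vector field $V$ and a constant $\lambda$. If $\psi_t$ is the local flow of $V/(1-2\lambda t)$, then $(1-2\lambda t)\psi_t^*g$ is a Ricci flow near any given point, for small $|t|$. It is LCF whenever $g$ is, so we obtain the following.

\begin{cor}\label{soliton}
The conclusions of Corollary~\ref{eigen} and Proposition~\ref{warp} hold for every LCF Ricci soliton of dimension $n\geq4$, whether or not it is gradient or complete.
\end{cor}

The relations~\eqref{codazzi} are standard for Codazzi tensors, see Derdzi\'nski~\cite{derd} and~\cite[Chapter~16]{besse}. For gradient solitons the warped product structure is due to Cao and Chen~\cite{caochen} in the steady case and to Catino and Mantegazza~\cite{catman} in general. Its validity without the gradient hypothesis was conjectured in~\cite[Remark~2.2]{catman}, and Corollary~\ref{soliton} confirms this around every point where $\Ric$ is not a multiple of $g$. Catino, Mantegazza and Mazzieri~\cite{cmm} treated complete ancient solutions and flows with nonnegative curvature operator by a different argument.

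\begin{rem}
The global classification of steady and shrinking solitons and the description of singularity models in~\cite{catman} also rest on results of other authors, and are not reproved here. They depend on the evolution equation of the Weyl tensor only through Corollary~\ref{eigen}.
\end{rem}

\end{document}
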